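\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\interior}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}{Question}

\title[The Lichnerowicz conjecture with curvature bounded below]{The Lichnerowicz conjecture in spaces with curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

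\begin{document}

\begin{abstract}
We characterize the Alexandrov spaces whose conformal group does not act properly.
They are conformal to cones, to spherical suspensions, or to one-point compactifications of products $\R\times Z$, where $Z$ has nonnegative curvature and Euclidean volume growth.
The third family cannot be omitted: in every dimension $n\ge3$, some closed convex hypersurface has non-compact conformal group and is not conformal to a suspension.
More generally, we prove that an $\RCD(K,N)$ space of dimension at least $2$ with non-proper conformal group is conformal to a cone or a suspension, unless it is compact and the group fixes a point.
In that case, the complement of the point is conformal to an $\RCD(0,N)$ space with Euclidean volume growth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Lichnerowicz conjectured that the round sphere is, up to conformal equivalence, the only closed Riemannian manifold with non-compact conformal group.
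This was proved by Ferrand \cite{Fe71} and, for connected groups, by Obata \cite{Ob}.
The final form of the theorem is due to Ferrand \cite{Fe96} and Schoen \cite{Sc}: if the conformal group of a connected Riemannian manifold does not act properly, then the manifold is conformal to $\R^n$ or to $\mathbb S^n$.
There are versions for rank one parabolic geometries \cite{Fr} and for Finsler manifolds \cite{MRTZ}.
See \cite{Me} for a survey and \cite{BKMV} for recent variants on Euclidean domains.

We consider the same problem for spaces with a synthetic lower curvature bound, namely Alexandrov spaces and $\RCD$ spaces.
Here the expected substitutes for $\R^n$ and $\mathbb S^n$ are cones and spherical suspensions.
Suspensions are indeed the only extremal spaces in Obata's eigenvalue theorem on $\RCD$ spaces, by Ketterer \cite{Ke}.
The closest result of conformal nature that we know is due to Mondello \cite{Mo}.
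She proved that an Einstein stratified space with cone angles at most $2\pi$ is a suspension as soon as a non-constant conformal change gives it constant scalar curvature.
We are not aware of an earlier classification of Alexandrov or $\RCD$ spaces with non-proper conformal group.

We show that the expected answer is right for non-compact spaces and wrong for compact ones.
For Alexandrov spaces, exactly one further family is needed.

\subsection{Main results}
A homeomorphism between $n$-dimensional Alexandrov spaces is \emph{conformal} if it preserves the $n$-energy $\int|\nabla u|^n$ of continuous functions; see Definition~\ref{def:conf}.
On Riemannian manifolds this is the usual notion.
We write $\Conf(X)$ for the group of conformal self-maps of $X$.
When $X$ is compact, $\Conf(X)$ acts properly if and only if it is compact.

\begin{thm}[see Theorem~\ref{thm:alex}]\label{A}
Let $X$ be an Alexandrov space of dimension $n\ge2$.
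Then $\Conf(X)$ does not act properly if and only if one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item $X$ is conformal to the cone over an Alexandrov space of curvature $\ge1$;
\item $X$ is conformal to the spherical suspension of such a space;
\item $X$ is compact and, for some $a\in X$, the set $X\setminus\{a\}$ is conformal to $\R\times Z$, where $Z$ is an Alexandrov space of curvature $\ge0$ with Euclidean volume growth.
\end{enumerate}
\end{thm}

One singular point is enough to produce a space that belongs only to the third family.

\begin{thm}[see Theorem~\ref{thm:ex}]\label{B}
For every $n\ge3$ there is a closed convex hypersurface $X\subset\R^{n+1}$, smooth outside one point, such that $\Conf(X)$ is non-compact and $X$ is not conformal to any spherical suspension.
\end{thm}

We deduce Theorem~\ref{A} from a statement on $\RCD(K,N)$ spaces, where conformal maps are defined by means of the $N$-energy.
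The spaces may be collapsed, and $N$ need not be an integer.

\begin{thm}[see Theorem~\ref{thm:rcd}]\label{C}
Let $X$ be an $\RCD(K,N)$ space of dimension at least~$2$ on which $\Conf(X)$ does not act properly.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is not compact, then it is conformal to the cone over an $\RCD(N-2,N-1)$ space.
\item If $X$ is compact, then it is conformal to the suspension of an $\RCD(N-2,N-1)$ space, or $\Conf(X)$ fixes a point whose complement is conformal to an $\RCD(0,N)$ space with Euclidean volume growth.
\end{enumerate}
\end{thm}

\subsection{Capacity and blow-up}
We follow Ferrand in controlling configurations of points by the capacity of pairs of continua through them \cite{Fe71,Fe96}.
Her estimates were extended to metric measure spaces of locally bounded geometry in \cite[\S3 and \S5]{FLNOP}.
Collapsed spaces are not Ahlfors $N$-regular, and their points may have positive capacity.
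We therefore use only a lower bound for capacity, proved by the method of Heinonen and Koskela \cite{HK}, and combine it with a topological theorem on disjoint arcs.
This gives a four-point estimate, from which we obtain the convergence property of Gehring and Martin \cite{GM}.

We then rescale a contracting sequence of conformal maps, as in the work of Tukia \cite{Tu} and of Bonk and Kleiner \cite{BK}.
The capacity bound forces the attracting point to have finite $N$-density, so the rescaled spaces subconverge.
If the maps fix the attracting point, and the latter differs from the repelling point, then the limit is a cone.
Otherwise the base points of the blow-up may drift, and this is where the third family comes from.

\subsection{Open questions}
The last alternative in Theorem~\ref{C} is a necessary condition only.
A positive answer to the following question would give a characterization as in Theorem~\ref{A}.

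\begin{question}
In the last alternative of Theorem~\ref{C}, can the $\RCD(0,N)$ space be chosen with non-compact isometry group, provided that $X$ is not conformal to a suspension?
\end{question}

\section{Spaces and maps}

\subsection{Spaces with curvature bounded below}
Throughout, $K\in\R$ and $N\in(1,\infty)$, and $(X,d,\mm)$ is an $\RCD(K,N)$ space whose measure has full support.
In particular, $X$ is proper and geodesic.
The letters $c,C$ denote positive constants that may change from line to line.

The Bishop--Gromov inequality \cite{St} gives, with $C=C(K,N)$,
\begin{equation}\label{BG}
\frac{\mm(B(x,r))}{r^N}\le C\,\frac{\mm(B(x,s))}{s^N},\qquad\forall x\in X,\ 0<s\le r\le 20.
\end{equation}
It also shows that the \emph{density} $\lim_{r\to0}\mm(B(x,r))/r^N$ exists in $(0,\infty]$.
By \cite{Ra}, if $u$ is continuous with upper gradient $g$, and $B$ is a ball of radius $r\le10$, then
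\begin{equation}\label{PI}
\frac1{\mm(B)}\int_B|u-u_B|\dd\mm\le \frac{Cr}{\mm(2B)}\int_{2B}g\dd\mm ,
\end{equation}
where $u_B$ is the mean of $u$ on $B$.
A space has \emph{Euclidean volume growth} if $\mm(B(o,R))\ge cR^N$ for some point $o$ and all $R>0$.

Alexandrov spaces are complete, finite-dimensional, and have curvature bounded below \cite{BGP}.
An $n$-dimensional one, with its Hausdorff measure, is an $\RCD(K,n)$ space for some $K$; see \cite{Pe,ZZ,KMS}.
For these spaces we always take $N=n$.

We say that $X$ has \emph{dimension at least $2$} if it is not a point, a segment, a half-line, a line, or a circle.
We set $\hat X:=X$ if $X$ is compact.
Otherwise, $\hat X:=X\cup\{\infty\}$ is the one-point compactification, and $d(x,\infty):=\infty$.
In both cases $\hat X$ is a locally connected metrizable continuum.
Homeomorphisms of $X$ extend to $\hat X$, and functions in $C_c(X)$ are extended by $0$ at $\infty$.

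\begin{lemma}\label{lem:arcs}
Suppose that $X$ has dimension at least $2$.
\begin{enumerate}[label=(\alph*)]
\item The complement of every finite subset of $X$ is path connected.
\item Let $W\in\{X,\hat X\}$, and let $x\ne x'$ and $y\ne y'$ be points of $W$.
Then $W$ contains two disjoint arcs, possibly reduced to points, each joining $\{x,x'\}$ to $\{y,y'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S$ be finite and $x,x'\notin S$.
For $s\in S$, put
\[
T(x,s):=\{y: d(x,y)=d(x,s)+d(s,y)\}.
\]
Geodesics in $X$ do not branch \cite{De}, so this closed set is isometric to an interval.
It has empty interior, because an $\RCD(K,N)$ space with an open subset isometric to an interval is one of the spaces excluded above \cite{KL}.
Choose $y$ outside all the sets $T(x,s)$ and $T(x',s)$.
Then geodesics from $x$ and $x'$ to $y$ avoid $S$.

(b) By (a), $W$ has no cut point.
If the two pairs meet, we take a common point as one arc and find the other arc in its complement.
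If they are disjoint, we apply the two-arc theorem \cite{Wh}: in a connected, locally connected, locally compact metric space without cut points, two disjoint closed sets with at least two points each are joined by two disjoint arcs.
\end{proof}

\subsection{Conformal maps}
The \emph{energy} of a continuous function $u$ is
\[
\En(u):=\inf\Big\{\int g^N\dd\mm:\ g\text{ is an upper gradient of }u\Big\}.
\]
We refer to \cite{HKST} for its basic properties.
It is lower semicontinuous under uniform convergence.
It does not increase when we compose with the truncation $T_\epsilon(t):=\operatorname{sign}(t)(|t|-\epsilon)_+$.

\begin{definition}\label{def:conf}
A homeomorphism $f:U\to V$ between open subsets of two such spaces, with the same $N$, is \emph{conformal} if
\[
\En(u\circ f)=\En(u),\qquad\forall u\in C_c(V).
\]
A group $G$ of homeomorphisms of $X$ \emph{acts properly} if, for every compact $A\subset X$, the set $\{g\in G: g(A)\cap A\neq\emptyset\}$ is relatively compact in the homeomorphism group of $X$, with the compact-open topology.
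\end{definition}

\begin{remark}\label{rem:conf}
A homeomorphism that multiplies lengths by a continuous function $\lambda>0$, and the measure by $\lambda^N$, is conformal.
Conversely, a conformal map between smooth Riemannian manifolds of dimension $N$ is $1$-quasi-conformal, and hence it is a smooth conformal diffeomorphism \cite{Fe76}.
On singular spaces the factor $\lambda$ may be unbounded.
For instance, a radial power map identifies $\R^n$ conformally with the cone over a round sphere of radius less than $1$.
\end{remark}

\begin{lemma}\label{lem:point}
Let $X$ and $X'$ be compact.
Every conformal map $f:X\setminus\{b\}\to X'\setminus\{b'\}$ extends to a conformal map $X\to X'$.
\end{lemma}

\begin{proof}
Setting $f(b):=b'$ gives a homeomorphism.
Let $u\in C(X')$, and assume without loss of generality that $u(b')=0$.
Then $T_\epsilon\circ u\in C_c(X'\setminus\{b'\})$, so $\En(T_\epsilon\circ u\circ f)=\En(T_\epsilon\circ u)$.
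As $\epsilon\to0$, the two sides tend to $\En(u\circ f)$ and $\En(u)$, by lower semicontinuity.
\end{proof}

The \emph{cone} over $(\Sigma,d_\Sigma,\mm_\Sigma)$ has metric $\mathrm dr^2+r^2d_\Sigma^2$ and measure $r^{N-1}\mathrm dr\otimes\mm_\Sigma$.
The \emph{suspension} has metric $\mathrm dt^2+\sin^2(t)\,d_\Sigma^2$ and measure $\sin^{N-1}(t)\,\mathrm dt\otimes\mm_\Sigma$.
The substitution $r=\tan(t/2)$ identifies the cone conformally with the suspension minus one pole, with factor $\lambda=2/(1+r^2)$.

\subsection{Convergence of energies}
Let $X_j\to Y$ be $\RCD(K,N)$ spaces converging in the pointed measured Gromov--Hausdorff sense.
We realize the convergence in a common proper metric space.
We say that $u_j\in C_c(X_j)$ \emph{converge uniformly} to $u\in C_c(Y)$ if their supports stay bounded and $u_j(w_j)\to u(w)$ whenever $w_j\to w$.

\begin{lemma}[after Ambrosio and Honda]\label{lem:gamma}
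If $u_j\to u$ uniformly, then $\En(u)\le\liminf_j\En(u_j)$.
Moreover, every $u\in C_c(Y)$ is a uniform limit of functions $u_j\in C_c(X_j)$ with $\limsup_j\En(u_j)\le\En(u)$.
\end{lemma}

\begin{proof}
With $L^N$-strong convergence in place of uniform convergence, both statements are the $\Gamma$-convergence of Cheeger energies proved in \cite[Theorem 8.1]{AH}.
This gives the first claim.

For the second, we may assume $\En(u)<\infty$.
The discrete convolutions of $u$ are Lipschitz, converge uniformly to $u$, and have bounded energy and supports.
By reflexivity of the Sobolev space and Mazur's lemma, convex combinations of them also converge in Sobolev norm; see \cite{HKST}.
By a diagonal argument, we may thus assume that $u$ is Lipschitz.
Extend it to an $L$-Lipschitz function $\tilde u$ with compact support in the ambient space.

Let $v_j\to u$ strongly in $L^N$, with $\limsup_j\En(v_j)\le\En(u)$.
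By density, we may take $v_j$ Lipschitz.
We have $\|v_j-\tilde u\|_{L^N(\mm_j)}\to0$.
The function
\[
u_{j,\epsilon}:=T_\epsilon\circ\max\{\tilde u-\epsilon,\min\{v_j,\tilde u+\epsilon\}\}
\]
is supported in the support of $\tilde u$, differs from $\tilde u$ by at most $2\epsilon$, and satisfies
\[
\En(u_{j,\epsilon})\le\En(v_j)+L^N\mm_j(\{|v_j-\tilde u|>\epsilon\}).
\]
It remains to let $\epsilon=\epsilon_j\to0$ slowly enough.
\end{proof}

\section{Capacity estimates}

\subsection{Lower bounds for pairs of continua}
The proof of the next lemma adapts that of \cite[Theorem 5.9]{HK}.
It needs no upper bound on the measure of balls.

\begin{lemma}\label{lem:cap}
Let $o\in X$ and $u\in C_c(X)$.
Let $E\subset\{u=1\}$ and $F\subset\{u=0\}$ be continua in $\hat X$.
\begin{enumerate}[label=(\alph*)]
\item Let $r,\delta\in(0,1]$.
If $E$ and $F$ both meet $\bar B(o,r)$ and have diameter at least $\delta r$, then, with $c=c(K,N)$,
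\[
\En(u)\ge c\,\delta\,\mm(B(o,r))/r^N.
\]
\item Let $\rho>0$ and $R\in(0,1]$.
If $E$ and $F$ both meet $\bar B(o,\rho)$ and $\hat X\setminus B(o,R)$, then $R\le C\rho$.
Here $C$ depends only on $K$, $N$, an upper bound for $\En(u)$, and a lower bound for $\mm(B(o,1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g$ be an upper gradient of $u$ and put $\theta:=\mm(B(o,r))/r^N$.
Passing to subcontinua, we assume $E,F\subset\bar B(o,2r)$.
The roles of $u$ and $1-u$ are symmetric in what follows, so we assume $u_{B(o,2r)}\le1/2$.
For $x\in E$ and $i\ge0$, put $s_i:=2^{2-i}r$ and $B_i:=B(x,2s_i)\subset B(o,10r)$.
A telescopic sum, with \eqref{BG} and \eqref{PI}, gives
\begin{equation}\label{tele}
\frac12\le C\sum_{i\ge0}\frac{s_i}{\mm(B_i)}\int_{B_i}g\dd\mm.
\end{equation}
By \eqref{BG}, we have $\mm(B_i)\ge c\theta s_i^N$.
By H\"older's inequality, the $i$-th term of the sum is then at most $C(\theta^{-1}\int_{B_i}g^N\dd\mm)^{1/N}$.
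Since $\sum_i(s_i/r)^{1/N}\le C$, there is $i$ with
\[
\int_{B_i}g^N\dd\mm\ge c\,\theta\,s_i/r.
\]
Among these balls, as $x$ varies, select disjoint ones whose $5$-fold dilates cover $E$.
As $E$ is connected, their radii add up to at least $\delta r/10$.
Therefore $\int_{B(o,10r)}g^N\dd\mm\ge c\delta\theta$.

(b) Fix an upper gradient $g$ with $\int g^N\dd\mm\le M:=\En(u)+1$.
Let $r\in[\rho,R/2]$, and define $\theta$ as above.
By \eqref{BG}, $\theta\ge\theta_0:=c\,\mm(B(o,1))$.
Both $E$ and $F$ contain subcontinua of diameter at least $r$ in $\{r\le d(o,\cdot)\le2r\}$.
We run the previous argument with these subcontinua.

Let $\epsilon\in(0,1/2]$.
The ball $B(o,\epsilon r)$ meets $B_i$ only for $i\le3$.
By H\"older's inequality, its contribution to the right-hand side of \eqref{tele} is at most
\begin{equation}\label{inner}
C\Big(\frac M{\theta_0}\Big)^{1/N}\Big(\frac{\mm(B(o,\epsilon r))}{\mm(B(o,r))}\Big)^{1-1/N}.
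\end{equation}
For $s\le r$, the set $B(o,s)\setminus B(o,s/2)$ contains a ball of radius $s/4$.
Hence $\mm(B(o,s/2))\le(1-c)\mm(B(o,s))$.
We can thus choose $\epsilon$, depending only on $K$, $N$ and $M/\theta_0$, so that \eqref{inner} is at most $1/4$.
The rest of the argument gives
\[
\int_{B(o,10r)\setminus B(o,\epsilon r)}g^N\dd\mm\ge c\theta_0,\qquad\forall r\in[\rho,R/2].
\]
At most $M/(c\theta_0)$ of these annuli can be pairwise disjoint, which bounds $R/\rho$.
\end{proof}

\begin{remark}\label{rem:log}
If $a\in X$ has finite density, then there are Lipschitz functions that equal $1$ near $a$, are supported in an arbitrarily small ball, and have arbitrarily small energy.
Indeed, summing over dyadic annuli shows that the logarithmic cut-off between small radii $s<r/2$ has energy at most $C\log(r/s)^{1-N}$.
\end{remark}

\subsection{The four-point estimate}
From now on, $X$ has dimension at least $2$.

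\begin{proposition}\label{prop:four}
Let $g_j\in\Conf(X)$.
Let $x_j\to x$, $x_j'\to x'$, $y_j\to y$, and $y'_j\to y'$ in $\hat X$, with $x\ne x'$ and $y\neq y'$.
Suppose that the points $g_jx_j$ stay in a compact subset of $X$, and that $\rho_j:=d(g_jx_j,g_jx'_j)\to0$.
Then there is $C$ such that, for all large $j$,
\[
\min\{d(g_jx_j,g_jy_j),\,d(g_jx_j,g_jy'_j)\}\le C\rho_j.
\]
\end{proposition}

\begin{proof}
Take two arcs in $\hat X$ as in Lemma~\ref{lem:arcs}.
By local connectedness, they lie in the interiors of disjoint continua $E,F\subset\hat X$.
We may assume $E\subset X$.
Choose a Lipschitz function $u\in C_c(X)$ equal to $1$ on $E$ and to $0$ on $F$.

For large $j$, each of $E$ and $F$ contains one of $x_j,x_j'$ and one of $y_j,y'_j$.
Let $R_j$ be the smaller of $1$ and the minimum in the statement.
Then $g_j(E)$ and $g_j(F)$ both meet $\bar B(g_jx_j,\rho_j)$ and the complement of $B(g_jx_j,R_j)$.
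Since $\En(u\circ g_j^{-1})=\En(u)<\infty$, Lemma~\ref{lem:cap}(b) gives $R_j\le C\rho_j$.
As $\rho_j\to0$, the claim follows.
\end{proof}

\section{Contracting sequences}

\begin{definition}
Let $a\in X$ and $b\in\hat X$, with $b=\infty$ if $X$ is not compact.
A sequence $g_j\in\Conf(X)$ is \emph{$(a,b)$-contracting} if $g_j\to a$ locally uniformly on $\hat X\setminus\{b\}$.
\end{definition}

For such a sequence, it follows from the definition that
\begin{equation}\label{inverse}
g_j^{-1}\to b\quad\text{locally uniformly on }\hat X\setminus\{a\}.
\end{equation}
In particular, when $X$ is compact the inverses are $(b,a)$-contracting.

\begin{proposition}\label{prop:contr}
Every subgroup $G\subset\Conf(X)$ that does not act properly contains a contracting sequence.
\end{proposition}

\begin{proof}
We first show that $G$, as a family of maps $X\to\hat X$, is not equicontinuous.
Suppose that it is.
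Let $A\subset X$ be compact, and let $f_j\in G$ satisfy $f_j(A)\cap A\ne\emptyset$.
Along a subsequence, $f_j\to f$ and $f_j^{-1}\to h$ locally uniformly, for some $f,h:X\to\hat X$.
The set $U:=f^{-1}(X)$ is open and nonempty.

Let $x\in X$ lie in the closure of $U$.
By equicontinuity, there are an open neighborhood $V$ of $x$ and a compact $A'\subset X$ such that $g(V)\subset A'$ whenever $g\in G$ and $g(V)\cap V\ne\emptyset$.
Take $x'\in U\cap V$.
As $i,j\to\infty$, we have $f_i^{-1}f_jx'\to h(f(x'))=x'$.
Hence $f_j(V)\subset f_i(A')$ for one large $i$ and all large $j$, and so $x\in U$.
By connectedness, $f(X)\subset X$.
Likewise $h(X)\subset X$, and then $f$ and $h$ are inverse homeomorphisms.
So $G$ acts properly, a contradiction.

Consequently, there are $a\in X$, $a_j\to a$, and $g_j\in G$ such that $x_j:=g_j^{-1}a$ and $x'_j:=g_j^{-1}a_j$ have distinct limits in $\hat X$.
Fix $z\in\hat X\setminus\{a\}$, with $z=\infty$ if $X$ is not compact.
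Along a subsequence, $g_j^{-1}z$ converges to some $b\in\hat X$.
If $y_j\to y\ne b$, then Proposition~\ref{prop:four}, with $y_j':=g_j^{-1}z$, gives $g_jy_j\to a$.
The same holds along every subsequence, so $(g_j)$ is $(a,b)$-contracting.
\end{proof}

\begin{lemma}\label{lem:fixed}
If there is an $(a,b)$-contracting sequence with $a\ne b$, then there is an $(a',b')$-contracting sequence with $a'\neq b'$ whose elements all fix $a'$.
\end{lemma}

\begin{proof}
Let $V\subset X\setminus\{b\}$ be a compact neighborhood of $a$.
Some element $g$ of the sequence satisfies $g(V)\subset\interior V$.
All positive powers of $g$ send the nonempty set $\partial V$ into $g(V)$, so they do not accumulate at the identity.
Hence they do not form a relatively compact set, and $\langle g\rangle$ does not act properly.

By Proposition~\ref{prop:contr}, some sequence $g^{k_j}$ is $(a',b')$-contracting.
We may assume $k_j\to+\infty$.
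Indeed, if $X$ is compact we can pass to the inverses.
If it is not, then $g^{k_j}(V)$ shrinks to a point, whereas $g^k(V)\supset V$ for $k\le0$.

Now $a'\in V$.
For $z\notin V$, the points $g^{-k_j}z$ lie outside $V$, and they tend to $b'$ by \eqref{inverse}.
Thus $b'\notin g(V)$, and $g^{k_j}(g(V))$ shrinks to $a'$.
The compact sets $g^k(V)$ are nested, so their intersection is $\{a'\}$.
Therefore $ga'=a'$ and $a'\ne b'$.
\end{proof}

\section{Blow-up along a contracting sequence}

\begin{proposition}\label{prop:blow}
Let $(g_j)$ be $(a,b)$-contracting, and put $\Omega:=\hat X\setminus\{b\}\subset X$.
Fix distinct points $p,q\in\Omega$, and set $o_j:=g_jp$ and $r_j:=d(g_jp,g_jq)$.
Then $a$ has finite density and, along a subsequence, the spaces
\[
X_j:=(X,\ r_j^{-1}d,\ r_j^{-N}\mm,\ o_j)
\]
converge to an $\RCD(0,N)$ space $Y$ with Euclidean volume growth.
Moreover, the maps $g_j:\Omega\to X_j$ subconverge to a conformal homeomorphism $\Phi:\Omega\to Y$.
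\end{proposition}

\begin{proof}
Notice that $o_j\to a$ and $r_j\to0$, and that the rescaling does not change energies.
Fix $z\in\hat X\setminus\{a\}$ and put $z_j:=g_j^{-1}z$, so that $z_j\to b$.
We pass to subsequences freely.

\emph{Step 1: for every compact $A\subset\Omega$, the sets $g_j(A)$ stay bounded in $X_j$.}
Let $y_j\to y\in\Omega$.
Apply Proposition~\ref{prop:four} to the pairs $(p,q)$ and $(y_j,z_j)$.
Since $d(o_j,z)$ is eventually bounded away from $0$, we get $d(o_j,g_jy_j)\le Cr_j$.

\emph{Step 2: if $x_j$ and $x_j'$ have distinct limits in $\Omega$, then $d(g_jx_j,g_jx_j')\ge cr_j$ for large $j$.}
Apply Proposition~\ref{prop:four} to $(x_j,x'_j)$ and $(p,z_j)$, and then to $(x_j,x'_j)$ and $(q,z_j)$.
It follows that both $g_jp$ and $g_jq$ are within $Cd(g_jx_j,g_jx'_j)$ of $g_jx_j$.

\emph{Step 3: the spaces converge.}
Choose disjoint non-degenerate continua $E,F\subset\Omega$, and a Lipschitz $u\in C_c(X)$ equal to $1$ on $E$ and to $0$ on $F$.
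By Steps 1 and 2, the continua $g_j(E)$ and $g_j(F)$ lie in $B(o_j,Cr_j)$ and have diameter at least $cr_j$.
Lemma~\ref{lem:cap}(a), applied to $u\circ g_j^{-1}$, gives $\mm(B(o_j,r_j))\le Cr_j^N$.
By \eqref{BG},
\begin{equation}\label{vol}
cr^N\le\mm(B(o_j,r))\le Cr^N,\qquad\forall r\in[r_j,1].
\end{equation}
Letting $j\to\infty$, we see that $a$ has finite density.
By \eqref{vol}, Gromov's compactness theorem, and the stability of the $\RCD$ condition \cite{GMS}, the spaces $X_j$ subconverge to an $\RCD(0,N)$ space $Y$.
The lower bound in \eqref{vol} shows that $Y$ has Euclidean volume growth.

\emph{Step 4: $Y$ has dimension at least $2$.}
Otherwise, being unbounded, $Y$ is a line or a half-line.
Take distinct $p_1,p_2,p_3\in\Omega$.
By Steps 1 and 2, their images subconverge to distinct points $w_1,w_2,w_3\in Y$, say with $w_2$ between the other two.
By Lemma~\ref{lem:arcs}(a), there is a path $\gamma\subset\Omega\setminus\{p_2\}$ from $p_1$ to $p_3$.
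The continua $g_j(\gamma)$ subconverge to a connected set containing $w_1$ and $w_3$, and hence $w_2$.
This contradicts Step 2.

\emph{Step 5: if $x_j,x_j'\to x\in\Omega$, then $d(g_jx_j,g_jx_j')/r_j\to0$.}
Otherwise, the images subconverge to distinct points $w,w'\in Y$.
Choose distinct $y,y'\in\Omega\setminus\{x\}$.
Their images subconverge to distinct points $v,v'\in Y$.
By Step 4 and Lemma~\ref{lem:arcs}(b), two disjoint arcs in $Y$ join $\{w,w'\}$ to $\{v,v'\}$.

Approximating these arcs by broken geodesics, we get continua $E_j,F_j\subset X_j$, each joining $\{g_jx_j,g_jx'_j\}$ to $\{g_jy,g_jy'\}$.
In $X_j$ they stay bounded, and at distance at least some $\delta>0$ from each other.
By \eqref{vol}, the functions
\[
u_j:=\big(1-\delta^{-1}\dist_{X_j}(\cdot,E_j)\big)_+
\]
have bounded energy, and hence so do the functions $u_j\circ g_j$.
However, $g_j^{-1}(E_j)$ and $g_j^{-1}(F_j)$ both approach $x$, and each contains $y$ or $y'$.
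This contradicts Lemma~\ref{lem:cap}(b) with $o=x$.

\emph{Step 6: for every $R$, the sets $g_j^{-1}(B(o_j,Rr_j))$ eventually lie in a fixed compact subset of $\Omega$.}
Let $E\subset\Omega$ be as in Step 3, and let $\epsilon>0$.
We claim that some $u\in C_c(X)$ with $\En(u)<\epsilon$ equals $1$ on $E$ and vanishes near $b$.
If $X$ is not compact, take a cut-off at $a$ from Remark~\ref{rem:log} and compose it with $g_i$, for $i$ large.
If $X$ is compact, then $b$ has finite density, by Steps 1--3 for the sequence $g_j^{-1}$.
In this case, we take $1$ minus a cut-off at $b$.

Suppose now that $x_j\to b$ and $g_jx_j\in B(o_j,Rr_j)$.
For large $j$, the points $x_j$ and $z_j$ lie in a continuum $F'\subset\{u=0\}$, because $\hat X$ is locally connected.
The continuum $g_j(F')$ meets $B(o_j,Rr_j)$ and contains $z$.
The continuum $g_j(E)$ lies in $B(o_j,Cr_j)$ and has diameter at least $cr_j$.
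Lemma~\ref{lem:cap}(a) and \eqref{vol} give
\[
\epsilon>\En(u\circ g_j^{-1})\ge c,
\]
with $c$ independent of $\epsilon$.
This is a contradiction.

\emph{Step 7: the limit map.}
By Steps 1 and 5 and the Arzel\`a--Ascoli theorem, the maps $g_j$ subconverge locally uniformly to a continuous map $\Phi:\Omega\to Y$.
It is injective by Step 2.
If $w_j\in X_j$ converge to $w\in Y$, then, by Step 6, the points $g_j^{-1}w_j$ subconverge to some $x\in\Omega$, and $\Phi(x)=w$.
Thus $\Phi$ is bijective and $g_j^{-1}w_j\to\Phi^{-1}(w)$.
Step 6 also shows that $\Phi$ is proper, so it is a homeomorphism.

Let $u\in C_c(Y)$, and let $u_j\to u$ be given by the second part of Lemma~\ref{lem:gamma}.
Then $u_j\circ g_j\to u\circ\Phi$ uniformly, so
\[
\En(u\circ\Phi)\le\liminf_j\En(u_j\circ g_j)=\liminf_j\En(u_j)\le\En(u).
\]
Conversely, extend $u\circ\Phi$ by zero to $X$.
The functions $(u\circ\Phi)\circ g_j^{-1}\in C_c(X_j)$ converge uniformly to $u$, and all have energy $\En(u\circ\Phi)$.
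The first part of Lemma~\ref{lem:gamma} gives $\En(u)\le\En(u\circ\Phi)$.
So $\Phi$ is conformal.
\end{proof}

\section{Spaces with non-proper conformal group}

\subsection{RCD spaces}
We use the following case of the theorem of De Philippis and Gigli \cite{DG}.
If an $\RCD(0,N)$ space of dimension at least $2$ has a point $o$ such that $\mm(B(o,R))/R^N$ does not depend on $R$, then it is the cone over an $\RCD(N-2,N-1)$ space.

\begin{theorem}\label{thm:rcd}
Let $X$ be an $\RCD(K,N)$ space of dimension at least $2$ on which $\Conf(X)$ does not act properly.
Then one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item $X$ is conformal to the cone over an $\RCD(N-2,N-1)$ space $\Sigma$;
\item $X$ is conformal to the suspension of such a space $\Sigma$;
\item $X$ is compact, $\Conf(X)$ fixes a point $a$, and $X\setminus\{a\}$ is conformal to an $\RCD(0,N)$ space with Euclidean volume growth.
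\end{enumerate}
In the first two cases, the cone over $\Sigma$ is a tangent cone of $X$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:contr}, there is an $(a,b)$-contracting sequence $(g_j)$.

Suppose first that it can be chosen with $a\neq b$.
This is automatic if $X$ is not compact.
By Lemma~\ref{lem:fixed}, we may assume $g_ja=a$ for all $j$.
Apply Proposition~\ref{prop:blow} with $p=a$.
Then $Y$ is a tangent space at $a$, and the density $\theta$ of $a$ is finite.
The ball of radius $R$ around the base point of $Y$ has measure $\theta R^N$, for every $R$.
By Step 4 and \cite{DG}, $Y$ is the cone over an $\RCD(N-2,N-1)$ space $\Sigma$.
If $X$ is not compact, then $\Omega=X$, and we obtain (I).
If $X$ is compact, then $X\setminus\{b\}$ is conformal to the suspension of $\Sigma$ minus a pole, and Lemma~\ref{lem:point} gives (II).

In the remaining case, $X$ is compact and $a=b$ for every contracting sequence.
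For $h\in\Conf(X)$, the sequence $(hg_j)$ is $(ha,a)$-contracting, so $ha=a$.
Proposition~\ref{prop:blow} then gives (III).
\end{proof}

\subsection{Alexandrov spaces}

\begin{theorem}\label{thm:alex}
Let $X$ be an Alexandrov space of dimension $n\ge2$.
Then $\Conf(X)$ does not act properly if and only if $X$ satisfies one of the conditions {\rm(I)}, {\rm(II)}, {\rm(III)} of Theorem~\ref{A}.
\end{theorem}

\begin{proof}
The dilations of a cone are conformal and do not act properly.
By Lemma~\ref{lem:point}, they extend conformally to the suspension.
Likewise, in case (III), the translations of $\R\times Z$ extend conformally to $X$.
Neither of these extended groups is equicontinuous.
So each of the three conditions is sufficient.

Conversely, suppose that the action is not proper.
The tangent cones of $X$ are cones over Alexandrov spaces of curvature $\ge1$; see \cite{BGP}.
By Theorem~\ref{thm:rcd}, we only need to consider compact $X$.
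Take an $(a,b)$-contracting sequence, and let $o_j$, $r_j$, and $Y$ be as in Proposition~\ref{prop:blow}.
By \eqref{vol} and the convergence of Hausdorff measures \cite[\S10]{BGP}, $Y$ is an $n$-dimensional Alexandrov space of curvature $\ge0$, with its Hausdorff measure.

Put $s_j:=d(o_j,a)$.
If $s_j/r_j$ is bounded along a subsequence, then $Y$ is isometric to the tangent cone at $a$.
By Lemma~\ref{lem:point}, condition (II) holds.

Suppose instead that $s_j/r_j\to\infty$.
The spaces $(X,s_j^{-1}d,a)$ converge to the tangent cone at $a$, and $o_j$ subconverges to a unit vector $v$ of this cone.
Choose $o_j'\in X$ converging to $2v$.
The comparison angle at $o_j$ of the triangle $a\,o_j\,o'_j$ tends to $\pi$.
By monotonicity of comparison angles, the same holds when $a$ and $o_j'$ are replaced by any points on geodesics from $o_j$ to $a$ and to $o'_j$.
The lengths of these two geodesics in $X_j$ tend to infinity, so their union subconverges to a line in $Y$.
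By the splitting theorem \cite[\S10.5]{BBI}, $Y=\R\times Z$ with $Z$ of curvature $\ge0$.
Since $Y$ has Euclidean volume growth in dimension $n$, so does $Z$ in dimension $n-1$.
As $X\setminus\{b\}$ is conformal to $Y$, condition (III) holds.
\end{proof}

\subsection{A convex hypersurface that is not conformal to a suspension}
The boundary of a convex body in $\R^{n+1}$, with its intrinsic distance, is an Alexandrov space of curvature $\ge0$; see \cite[\S10.2]{BBI}.

\begin{theorem}\label{thm:ex}
For every $n\ge3$ there is a convex body in $\R^{n+1}$ whose boundary $X$ is smooth outside one point, has non-compact conformal group, and is not conformal to any suspension.
\end{theorem}

\begin{proof}
We use coordinates $(t,x,y)\in\R\times\R^{n-1}\times\R$.
Consider the convex set
\[
D:=\Big\{y\ge\sqrt{1+|x|^2}\Big\}=\bigcap_{|\xi|\le1}H_\xi,
\qquad H_\xi:=\Big\{y\ge\langle\xi,x\rangle+\sqrt{1-|\xi|^2}\Big\}.
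\]
Its boundary is the Riemannian product $\R\times Z$, where $Z$ is the hyperboloid $\{y=\sqrt{1+|x|^2}\}$ with the metric induced by the Euclidean one.

The point $a:=(0,0,-1)$ lies in none of the half-spaces $H_\xi$.
Hence the inversion $\iota$ centered at $a$ sends each $H_\xi\cup\{\infty\}$ onto a closed ball.
So $\iota(D\cup\{\infty\})$ is an intersection of balls with nonempty interior, and thus a convex body.
Let $X$ be its boundary.
Then $X\setminus\{a\}=\iota(\R\times Z)$ is smooth and conformal to $\R\times Z$.
As in the proof of Theorem~\ref{thm:alex}, the translations in $t$ show that $\Conf(X)$ is not compact.

Suppose that $X$ is conformal to a suspension.
One of the two poles corresponds to a point $q\ne a$.
Using a dilation, we find $g\in\Conf(X)$ and an open neighborhood $V\Subset X\setminus\{a\}$ of $q$ such that
\[
g(V)\subset V\qquad\text{and}\qquad\bigcap_{k\ge0}g^k(V)=\{q\}.
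\]
By Remark~\ref{rem:conf}, $g$ is a smooth conformal embedding on $V$.
Define a measure $\nu$ on $X\setminus\{a\}$ as $|\mathrm{Weyl}|^{n/2}\dd\mathrm{vol}$ if $n\ge4$, and as $|\mathrm{Cotton}|\dd\mathrm{vol}$ if $n=3$.
It is conformally invariant and finite on $V$.
Therefore
\[
\nu(V)=\lim_{k\to\infty}\nu(g^k(V))=\nu(\{q\})=0,
\]
so an open subset of $\R\times Z$ is conformally flat.

The product of an interval with a manifold of dimension at least $2$ is conformally flat only if that manifold has constant curvature.
Thus $Z$ has constant curvature on an open set, and then everywhere, by analyticity.
This constant is positive, because the second fundamental form of $Z$ is definite.
But $Z$ is complete and non-compact, which contradicts the Bonnet--Myers theorem.
\end{proof}

\end{document}
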